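\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\qed}{\hfill$\square$\par\vskip12pt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A Characterisation of the Positivity Regions\\ of Lyapunov-Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solution of the Lyapunov equation $AX+XA=B$ is positive semidefinite whenever $A$ is positive definite and $B$ is positive semidefinite. Kwong, Bhatia and others have studied which of the equations $\sum p_{jk}A^jXA^k=B$ share this property. We prove that no algorithm can decide this, even for integer polynomials $p$ of bounded degree. More precisely, we determine which sets occur as the range of parameters for which an integer polynomial family of such equations has the property: they are exactly the effectively closed sets. As applications, it is undecidable whether a rational function of two variables is a positive kernel, whether Lyapunov's theorem on the location of eigenvalues holds for a given polynomial, and whether a matrix norm inequality of arithmetic-geometric mean type is true.
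\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For a real polynomial $p(x,y)=\sum p_{jk}x^jy^k$ and a square matrix $A$, put
$$
\cL_{p,A}(X)=\sum_{j,k}p_{jk}A^jX(A^*)^k .
$$
We call $p$ \textit{admissible} if $p(x,y)=p(y,x)>0$ for all $x,y>0$. In that case the \textit{Lyapunov-type equation}
\begin{equation}\label{eq:lyap}
\cL_{p,A}(X)=B
\end{equation}
has a unique solution for each positive definite $A$. We say that $p$ is a \textit{Kwong polynomial} if this solution is positive semidefinite for all $A>0$ and $B\ge0$, of all sizes.

If $A$ is diagonal, with entries $x_i$, then $X_{ij}=B_{ij}/p(x_i,x_j)$. By Schur's product theorem, $p$ is therefore a Kwong polynomial exactly when all the matrices
$$
\left(\frac1{p(x_i,x_j)}\right)_{i,j=1}^N,\qquad N\ge1,\quad x_1,\ldots,x_N>0,
$$
are positive semidefinite. We express this by saying that $1/p$ is a \textit{positive kernel} on $(0,\infty)$.

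The basic example is $p=x+y$. Kwong \cite{Kwong} proved that the equation
\begin{equation}\label{eq:kwong}
A^2X+tAXA+XA^2=B
\end{equation}
has positive solutions for $-2<t\le2$, and Bhatia and Parthasarathy \cite{BP} showed that this range cannot be enlarged. Bhatia and Drissi \cite{BD} treated homogeneous equations of higher degree by Fourier analysis; see also Chapter 5 of \cite{Bhatia}. Kwong also varied the right-hand side, and asked for which $g$ the equation $AX+XA=g(A)B+Bg(A)$ has positive solutions. Audenaert \cite{Aud} answered this by characterising the anti-L\"owner functions: the kernel $(g(x)+g(y))/(x+y)$ is positive on $(0,\infty)$ if and only if $\sqrt x\,g(\sqrt x)$ is non-negative and operator monotone.

The same kernels appear in two other subjects. Equation (\ref{eq:lyap}) with non-Hermitian $A$ is used in control theory to locate eigenvalues, in a line of work going back to Kalman \cite{Kalman,GJ,Mazko}. Positivity of such kernels is also the standard tool for proving matrix versions of inequalities between means \cite{BP,HK}.

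The results on Kwong's questions give explicit answers for particular classes of equations. One would like a criterion, in the manner of the theorems of L\"owner and Audenaert, that covers all equations (\ref{eq:lyap}). Failing that, one would like to know what form the answer can take for a family such as (\ref{eq:kwong}). For each fixed size $N$ the answer is semialgebraic and can be computed, by Tarski's theorem \cite{Tarski}. The problem lies in treating all sizes at once.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
By a \textit{family} we mean a polynomial $p\in\Z[x,y,t_1,\ldots,t_m]$ such that $p_t=p(\cdot,\cdot,t)$ is admissible for every $t\in\R^m$. Its \textit{positivity region} is the set of $t$ for which $p_t$ is a Kwong polynomial.

A set of finite objects is \textit{recursively enumerable} (r.e.) if an algorithm can list its elements. A set $F\subseteq\R^m$ is \textit{effectively closed} if its complement is the union of an r.e.\ set of open balls with rational centres and radii. Examples are $\Z$, the Cantor set and the Mandelbrot set. Our main theorem describes all positivity regions.

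\begin{theorem}\label{th:main}
A subset of $\R^m$ is the positivity region of a family if and only if it is effectively closed.

If $F\subseteq[0,1]^m$ is effectively closed and convex, then there is also a polynomial $p\in\Z[x,y,t]$, affine in $t$, such that for $t\in[0,1]^m$ the polynomial $p_t$ is admissible, and is a Kwong polynomial exactly when $t\in F$.
\end{theorem}

It follows that there is no effective general criterion, and that the endpoint $2$ in Kwong's equation (\ref{eq:kwong}) has non-computable counterparts.

\begin{corollary}\label{cor}
There is an integer $D$ such that the following hold for admissible polynomials of degree at most $D$.
\begin{enumerate}
\item[(a)] No algorithm decides whether such a polynomial $p$ with integer coefficients is a Kwong polynomial, that is, whether $1/p$ is a positive kernel. When it is not, the size of the smallest counterexample is not bounded by any computable function of $p$.
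\item[(b)] There are integer polynomials $p_0,p_1$ and a non-computable number $\omega\in(0,1)$ such that, for $0\le t\le1$, $p_0+tp_1$ is a Kwong polynomial if and only if $t\le\omega$.
\item[(c)] There is a single two-parameter family whose positivity region has every closed subset of $\R$ among its sections. In particular, the set of real Kwong polynomials of degree at most $D$ is not semialgebraic, nor definable in any o-minimal expansion of the real field.
\end{enumerate}
\end{corollary}

Our first application concerns eigenvalue location. Let $\Omega_p=\{z\in\mathbb C:p(z,\bar z)>0\}$. We say that \textit{Lyapunov's theorem holds for $p$} if, for every complex square matrix $A$ and every $B>0$, equation (\ref{eq:lyap}) has a positive definite solution exactly when the spectrum of $A$ lies in $\Omega_p$. The classical theorem is the case $p=x+y$. Larger and larger classes of such polynomials have been found, see \cite{Kalman,GJ,Mazko} and the survey \cite{Kushel}. The full class is undecidable, even when $\Omega_p$ is prescribed to be a half-plane.

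\begin{theorem}\label{th:kalman}
For every effectively closed $F\subseteq\R^m$ there is a family $p$ such that $\Omega_{p_t}$ is the open right half-plane for all $t$, and Lyapunov's theorem holds for $p_t$ if and only if $t\in F$.
\end{theorem}

The second application concerns inequalities such as
$$
(2+t)\,\|AXA\|\le\|A^2X+tAXA+XA^2\|,\qquad A>0,\quad -2<t\le2,
$$
which is due to Bhatia and Davis \cite{BDa} for $t=0$ and to Zhan \cite{Zhan} in general. The validity of inequalities of this shape is undecidable as well.

\begin{theorem}\label{th:norm}
For every effectively closed $F\subseteq\R^m$ there are a family $p$ and a polynomial $h\in\Z[x,t]$ with the following property. If $t\in F$, then
$$
\|h_t(A)\,X\,h_t(A)\|\le\|\cL_{p_t,A}(X)\|
$$
for all $A>0$, all $X$ and all unitarily invariant norms. If $t\notin F$, then the inequality fails in the operator norm for some $A>0$ and $X$.
\end{theorem}

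The polynomials in these theorems have irreducible factors of high degree. However, undecidability is already present in linear combinations of solutions of first-order equations, that is, in linear combinations of Cauchy matrices.

\begin{theorem}\label{th:sylv}
Let $F\subseteq[0,1]^m$ be effectively closed and convex. There are finitely many Sylvester equations
$$
a_\nu AX_\nu+b_\nu X_\nu A+c_\nu X_\nu=B,\qquad a_\nu,b_\nu\in\Q_{>0},\quad c_\nu\in\Q(i),\quad \mathrm{Re}\,c_\nu>0,
$$
and affine functions $\alpha_\nu$ with rational coefficients, with the following property. For $t\in[0,1]^m$, the matrix $\sum_\nu\alpha_\nu(t)X_\nu$ is positive semidefinite for all $A>0$ and $B\ge0$ if and only if $t\in F$.
\end{theorem}

We have not estimated $D$. Our kernels are not homogeneous, and we make no claim about decidability for homogeneous $p$, where Bochner's theorem reduces the problem to a scalar inequality.

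Theorems \ref{th:main}, \ref{th:kalman} and \ref{th:norm} all come from one statement about the unit disc. Write $\N=\{0,1,2,\ldots\}$, and for $S\subseteq\N^k$ put
$$
S^*=\{\theta\in[-1,1]^k:\ \theta\cdot s\ge0\mbox{ for all }s\in S\}.
$$

\begin{theorem}\label{th:key}
Let $S\subseteq\N^k$ be r.e.\ and let $\mu\in\{1,2\}$. For every sufficiently large integer $M$ there are symmetric polynomials $d(x,y)$ and $w_\theta(x,y)$ with rational coefficients, the latter affine in $\theta$, such that for all $\theta\in[-1,1]^k$:
\begin{enumerate}
\item $d$ and $w_\theta$ equal $1$ at the origin and have no zeros in the closed unit bidisc;
\item the reciprocal of
$$
P_\theta(x,y)=(1-x^2y^2)^M\,d(x^2,y^2)^2\,w_\theta(x,y)^\mu
$$
is a positive kernel on $(-1,1)$ if and only if $\theta\in S^*$.
\end{enumerate}
\end{theorem}

The starting point of the proof is that the matrix of Taylor coefficients of a rational function can be the Laplacian of the graph of a Collatz-type map. That such maps simulate arbitrary computations is due to Conway \cite{Conway}. Quadratic forms that force a vector to be constant along a computation are familiar from the Feynman--Kitaev Hamiltonian \cite{KSV}, and Hilbert space operators attached to the Collatz map are studied in \cite{Mori}.

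Two further steps are needed. We make the encoding insensitive to small perturbations that are holomorphic on a large bidisc. We then use this freedom to hide the rational function inside the \textit{reciprocal of a polynomial}. Other dimension-free positivity problems are known to be undecidable, notably for trace polynomials \cite{ABDR} and in tensor products of free algebras \cite{MSZ}. We do not use those results, and we know of no earlier one for scalar kernels or Lyapunov-type equations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
We first recall how positivity is read off from Taylor coefficients. Let $K(u,v)=\sum_{m,n\ge0}K_{mn}u^mv^n$ be holomorphic on the open unit bidisc, with $K_{mn}=K_{nm}$ real. For a finitely supported real sequence $g$, write $K[g]=\sum K_{mn}g(m)g(n)$.

\begin{proposition}\label{prop:taylor}
The following are equivalent:
\begin{enumerate}
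\item $K[g]\ge0$ for all finitely supported $g$;
\item all matrices $(K(z_i,\bar z_j))_{i,j}$ with $|z_i|<1$ are positive semidefinite;
\item $K$ is a positive kernel on $(-1,1)$.
\end{enumerate}
\end{proposition}
\textit{Proof.}
Statement 1 gives statement 2 for the truncations $\sum_{m,n\le N}K_{mn}u^mv^n$, and hence for $K$. Statement 3 is a special case of 2. Finally, the functional $\sum_n g(n)\,\partial^n|_0/n!$ is a limit of real finite difference quotients. Applying the same quotient in both variables and passing to the limit shows that 3 implies 1.
\qed

We write $K\succeq0$ when these conditions hold. By statement 2, the property is preserved by sums, products and locally uniform limits. By statement 1,
\begin{equation}\label{eq:parity}
K_0(x^2,y^2)+xy\,K_1(x^2,y^2)\succeq0\quad\Longleftrightarrow\quad K_0\succeq0\mbox{ and }K_1\succeq0 .
\end{equation}

To see how arithmetic enters, consider
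$$
K=\frac1{1-uv}-\frac1{1-uv^2}-\frac1{1-u^2v}+\frac1{1-u^2v^2}=\sum_{n\ge0}(u^n-u^{2n})(v^n-v^{2n}).
$$
Here $K[g]=\sum_n(g(n)-g(2n))^2$. We shall replace $n\mapsto2n$ by a map that runs a machine. The next proposition is a variant of Conway's construction, in which every step increases $n$ and the input of a computation is recorded by counting marked predecessors. Let $\mathbf e_1,\ldots,\mathbf e_k$ be the standard basis of $\R^k$.

\begin{proposition}\label{prop:machine}
Let $S\subseteq\N^k$ be r.e. There are an integer $L\ge1$, disjoint sets $\cD_1,\ldots,\cD_J$ of positive integers, numbers $\rho_1,\ldots,\rho_J>1$ that are squares of rationals, and a map $\chi:\Z_{>0}\to\{0,\mathbf e_1,\ldots,\mathbf e_k\}$, with the following properties.
\begin{enumerate}
\item The value $\chi(n)$, and whether $n\in\cD_j$, depend only on $\gcd(n,L)$. For $n\in\cD_j$, the number $Tn:=\rho_jn$ is an integer.
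\item Call $n\ge1$ \emph{terminal} if it lies outside $\cD=\bigcup_j\cD_j$, and put
$$
\cA(n)=\{n':T^\ell n'=n\mbox{ for some }\ell\ge0\},\qquad W(n)=\sum_{n'\in\cA(n)}\chi(n').
$$
Then $W(n)\in S\cup\{0\}$ for every terminal $n$, and every element of $S$ arises in this way.
\end{enumerate}
\end{proposition}
Note that $Tn>n$, so that $\cA(n)\subseteq\{1,\ldots,n\}$.

\medskip
\noindent\textit{Proof.}
A register machine has finitely many states, among them an initial and a halting one, and registers $b_1,\ldots,b_l\in\N$. In each non-halting state it does one of two things: it increments a register and moves to a next state, or it tests a register, decrements it if it is positive, and moves to a next state depending on the test. Every partial recursive function is computed by such a machine \cite{Minsky}. Hence there is one which, started with $s$ in its first $k$ registers and $0$ in the others, halts if and only if $s\in S$, and then again has $s$ in its first $k$ registers. We add $k$ new \textit{loading states}, numbered $1,\ldots,k$.

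Choose pairwise coprime perfect squares greater than $1$: a number $\alpha$, numbers $\beta_1,\ldots,\beta_l>\alpha$, a number $\omega_\sigma$ for each state $\sigma$, and a number $\gamma$ exceeding the product of all the others. Every positive integer has a unique representation
$$
n=c\,\alpha^a\gamma^g\prod_i\beta_i^{b_i}\prod_\sigma\omega_\sigma^{o_\sigma}
$$
with $c$ divisible by none of the chosen numbers. We say that $n$ is in state $\sigma$ if $o_\sigma=1$ and all other $o_{\sigma'}$ vanish. Define $T$ by the following rules.
\begin{itemize}
\item In loading state $i$ with $a\ge1$, multiply by $\beta_i/\alpha$.
\item In a loading state with $a=0$, change the state to the initial state and multiply by $\gamma$.
\item In a non-halting state of the machine, perform its instruction on the state and the exponents $b_i$, and multiply by $\gamma$.
\end{itemize}
All other numbers are terminal. Put $\chi(n)=\mathbf e_i$ if $n$ is in loading state $i$ with $a\ge1$ and $g=b_{k+1}=\cdots=b_l=0$, and put $\chi(n)=0$ otherwise. Only finitely many multipliers occur, and each is the square of a rational and exceeds $1$. Statement 1 holds with $L$ the square of the product of all chosen numbers.

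The numbers with $\chi(n)\ne0$ are partitioned into classes $C(s,c)$, where $c$ is the cofactor above and $s=(b_1,\ldots,b_k)+a\chi(n)$. The class $C(s,c)$ has exactly $s_i$ members with $\chi=\mathbf e_i$, one for each $a=1,\ldots,s_i$. All its members are carried by iterates of $T$ to the same number
$$
c\,\gamma\,\omega_{\rm initial}\,\beta_1^{s_1}\cdots\beta_k^{s_k},
$$
and from there $T$ follows the computation with input $s$. So the orbit reaches a terminal number $n(s,c)$ if and only if $s\in S$. Both $s$ and $c$ can be read off from $n(s,c)$. Therefore $W(n(s,c))=s$, and $W$ vanishes at all other terminal numbers.
\qed

Replacing $S$ by the set of all positive integer multiples of its elements keeps it r.e.\ and does not change $S^*$. We always make this replacement before applying Proposition \ref{prop:machine}. Then, for $\theta\in[-1,1]^k$,
\begin{equation}\label{eq:gap}
\inf_{n\ {\rm terminal}}\theta\cdot W(n)\quad
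\left\{\begin{array}{ll}\ge0&\mbox{if }\theta\in S^*,\\ =-\infty&\mbox{if }\theta\notin S^*.\end{array}\right.
\end{equation}
Put $V(n)=\theta\cdot\chi(n)$, and for finitely supported real $f$ let
$$
Q_\theta(f)=\sum_{n\in\cD}8^n\big(f(n)-f(Tn)\big)^2+\sum_{n\ge1}V(n)f(n)^2 .
$$

\begin{proposition}\label{prop:form}
If $\theta\in S^*$, then $Q_\theta(f)\ge-\sum_{n\ge1}2^{-n}f(n)^2$. For any $\theta$, if $f$ is the indicator function of $\cA(n_*)$ with $n_*$ terminal, then $Q_\theta(f)=\theta\cdot W(n_*)$.
\end{proposition}
\textit{Proof.}
For $n\in\cD$ we have $n\in\cA(n_*)$ if and only if $Tn\in\cA(n_*)$. This gives the second statement.

For the first, the recursion $W(n)=\chi(n)+\sum_{Tn'=n}W(n')$ yields
$$
\sum_{n\ge1}V(n)f(n)^2=\sum_{n\ {\rm terminal}}\theta\cdot W(n)\,f(n)^2+\sum_{n\in\cD}\theta\cdot W(n)\,\big(f(n)^2-f(Tn)^2\big).
$$
All these sums are finite, and the first one on the right is non-negative. Let $\delta_n=f(n)-f(Tn)$. Since $|\theta\cdot W(n)|\le n$, the $n$th term of the last sum has absolute value at most
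$$
n\big(2|f(n)\delta_n|+\delta_n^2\big)\le2^{-n}f(n)^2+(n^22^n+n)\,\delta_n^2\le2^{-n}f(n)^2+8^n\delta_n^2 .
$$
Summing over $n\in\cD$ proves the claim.
\qed

We now turn $Q_\theta$ into a rational kernel. Call $E(u,v)$ \textit{small} if it has real symmetric Taylor coefficients, is holomorphic near the bidisc $|u|,|v|\le8$, and satisfies $|E|\le1/2$ on that bidisc. Cauchy's estimates and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:small}
|E[g]|\le\frac12\Big(\sum_{n\ge0}8^{-n}|g(n)|\Big)^2\le\sum_{n\ge0}32^{-n}g(n)^2 .
\end{equation}

\begin{proposition}\label{prop:robust}
There is a rational function $r_\theta=q_\theta/d$ with the following properties.
\begin{enumerate}
\item The polynomial $q_\theta(u,v)$ is symmetric, affine in $\theta$, and has rational coefficients. The polynomial $d$ does not depend on $\theta$ and is a product of factors
\begin{equation}\label{eq:pair}
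(1-cu^av^b)(1-cu^bv^a),\qquad c\in\Q\cap(0,1),\quad a,b\in\Z_{>0}.
\end{equation}
\item For every $\theta\in[-1,1]^k$ and every small $E$, we have $r_\theta+E\succeq0$ if and only if $\theta\in S^*$.
\end{enumerate}
\end{proposition}
\textit{Proof.}
Define
\begin{align*}
r_\theta(u,v)={}&\sum_{n\in\cD}8^n\Big[\Big(\frac u4\Big)^n-\Big(\frac u4\Big)^{Tn}\Big]\Big[\Big(\frac v4\Big)^n-\Big(\frac v4\Big)^{Tn}\Big]\\
&+\sum_{n\ge1}V(n)\Big(\frac{uv}{16}\Big)^n+2\sum_{n\ge0}\Big(\frac{uv}{32}\Big)^n .
\end{align*}
The series converge uniformly on the closed unit bidisc. Split the first two sums into residue classes modulo $L$. On a class contained in $\cD_j$, increasing $n$ by $L$ increases $Tn$ by the integer $\rho_jL$. The first sum is thus a finite combination of geometric series with ratios $8^L4^{-a-b}u^av^b$, where $a,b\in\{L,\rho_jL\}$, and $8^L4^{-a-b}\le2^{-L}$. The remaining ratios are $(uv/16)^L$ and $uv/32$. This proves statement 1.

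Given $g$, put $f(n)=4^{-n}g(n)$ and $\|f\|^2=\sum_{n\ge0}2^{-n}f(n)^2$. Then $r_\theta[g]=Q_\theta(f)+2\|f\|^2$, and (\ref{eq:small}) reads $|E[g]|\le\|f\|^2$. Hence
$$
Q_\theta(f)+\|f\|^2\le(r_\theta+E)[g]\le Q_\theta(f)+3\|f\|^2 .
$$
If $\theta\in S^*$, the left side is non-negative by Proposition \ref{prop:form}. Otherwise, (\ref{eq:gap}) provides a terminal $n_*$ with $\theta\cdot W(n_*)<-6$, and the right side is negative when $f$ is the indicator function of $\cA(n_*)$.
\qed

It remains to remove the numerator $q_\theta$. We shall place $r_\theta$ in the odd part of $1/P_\theta$, in the sense of (\ref{eq:parity}). The following proposition takes care of the even part.

\begin{proposition}\label{prop:even}
Let $d$ be a product of factors (\ref{eq:pair}), and let $\Delta=(1-uv)^Md^2$. If $M$ is sufficiently large, then $1/\Delta+E\succeq0$ for every small $E$.
\end{proposition}
\textit{Proof.}
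For a single factor (\ref{eq:pair}),
\begin{multline*}
-\log\big[(1-cu^av^b)(1-cu^bv^a)(1-uv)^{a+b}\big]\\
=\sum_{j\ge1}\frac{c^j}{j}(u^{aj}+u^{bj})(v^{aj}+v^{bj})
+\sum_{n\ge1}\frac{a+b-ac^{n/a}1_{a\mid n}-bc^{n/b}1_{b\mid n}}{n}\,(uv)^n .
\end{multline*}
Both sums are $\succeq0$, so the exponential of this expression has the form $1+H$ with $H\succeq0$. The function $1/(1-uv)$ has this form too, and the form is preserved by products. For large $M$ we obtain
$$
\frac1\Delta=\frac{1+H}{1-uv}\qquad\mbox{with }H\succeq0 .
$$
Consequently $(1/\Delta)[g]\ge\sum_ng(n)^2$, and this is at least $|E[g]|$ by (\ref{eq:small}).
\qed

\noindent\textit{Proof of Theorem \ref{th:key}.}
Take $r_\theta=q_\theta/d$ from Proposition \ref{prop:robust} and $\Delta$ from Proposition \ref{prop:even}. Because $d$ appears squared in $\Delta$, both
$$
r_\theta\Delta=(1-uv)^Md\,q_\theta\qquad\mbox{and}\qquad r_\theta^2\Delta=(1-uv)^Mq_\theta^2
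$$
are polynomials. Write $u=x^2$ and $v=y^2$. For a rational $\epsilon>0$, put
$$
z=\epsilon\,xy\,(r_\theta\Delta)(u,v),\qquad w_\theta=1-z,\qquad Z(u,v)=z^2=\epsilon^2uv\,(r_\theta\Delta)^2,
$$
so that $P_\theta=\Delta(u,v)(1-z)^\mu$. Separating even and odd powers of $z$, we have
$$
(1-z)^{-\mu}=1+Z\phi_0(Z)+\mu z\big(1+Z\phi_1(Z)\big),
$$
where $\phi_0$ and $\phi_1$ are holomorphic on the unit disc and have real coefficients. Therefore
\begin{equation}\label{eq:split}
\frac1{P_\theta}=\Big(\frac1\Delta+E_0\Big)(x^2,y^2)+\mu\epsilon\,xy\,(r_\theta+E_1)(x^2,y^2),
\end{equation}
with
$$
E_0=\epsilon^2uv\,(r_\theta^2\Delta)\,\phi_0(Z),\qquad
E_1=\epsilon^2uv\,(r_\theta^2\Delta)(r_\theta\Delta)\,\phi_1(Z).
$$
The poles of $r_\theta$ have cancelled in $E_0$ and $E_1$. The polynomials $r_\theta\Delta$ and $r_\theta^2\Delta$ are bounded on $|u|,|v|\le8$, uniformly for $\theta\in[-1,1]^k$. We can therefore fix $\epsilon$ so that, for all these $\theta$, we have $|Z|\le1/2$ on that bidisc and both $E_0$ and $E_1$ are small.

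Statement 1 is now clear. By (\ref{eq:parity}), (\ref{eq:split}) and Proposition \ref{prop:even}, $1/P_\theta\succeq0$ if and only if $r_\theta+E_1\succeq0$. By Proposition \ref{prop:robust}, this happens if and only if $\theta\in S^*$.
\qed

\noindent\textit{Proof of Theorem \ref{th:main}.}
Let $p$ be a family. By continuity, $t$ lies outside its positivity region if and only if
$$
\sum_{i,j=1}^N\frac{\xi_i\xi_j}{p_t(x_i,x_j)}<0
$$
for some $N$, some rational $\xi_i$ and some rational $x_i>0$. For each such choice the left side is a continuous rational function of $t$. By Tarski's theorem we can list the rational balls on which it is negative. So the positivity region is effectively closed.

Conversely, let the complement of $F$ be the union of an r.e.\ set of rational balls $\{|t-c|<R\}$. For each of them, let $\lambda\in\Z^{m+2}$ be obtained from $(|c|^2-R^2,-2c,1)$ by multiplying with the least common denominator. Write $\lambda=\lambda^+-\lambda^-$ for its decomposition into positive and negative parts. Let $S$ be the r.e.\ set of all the pairs $(\lambda^+,\lambda^-)$, and put
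$$
\theta(t)=\frac{(1,\,t,\,|t|^2,\,-1,\,-t,\,-|t|^2)}{1+|t|^2}\in[-1,1]^{2m+4}.
$$
The number $\theta(t)\cdot(\lambda^+,\lambda^-)$ has the sign of $|t-c|^2-R^2$. Thus $\theta(t)\in S^*$ if and only if $t\in F$.

Apply Theorem \ref{th:key} with $\mu=2$, and set
\begin{equation}\label{eq:cayley}
p_t(x,y)=\kappa^2(1+|t|^2)^2(1+x)^{2\ell}(1+y)^{2\ell}\,P_{\theta(t)}\Big(\frac{1-x}{1+x},\frac{1-y}{1+y}\Big).
\end{equation}
Here $2\ell$ exceeds the degree of $P$ in $x$, and the positive integer $\kappa$ clears all denominators, so that $p\in\Z[x,y,t]$. The map $x\mapsto(1-x)/(1+x)$ takes $(0,\infty)$ onto $(-1,1)$, and the right half-plane onto the unit disc. Since $P_\theta>0$ on $(-1,1)^2$, every $p_t$ is admissible. The factors in front of $P$ change the matrices of the kernel only by a diagonal congruence. Hence the positivity region of $p$ is $F$.

Finally, let $F\subseteq[0,1]^m$ be convex as well. Consider the $\lambda\in\Z^{m+1}$ for which $\lambda\cdot(1,t)>0$ on $F$. This condition says that the compact polytope $\{t\in[0,1]^m:\lambda\cdot(1,t)\le0\}$ is covered by finitely many of the listed balls, so these $\lambda$ form an r.e.\ set. Define $S$ from them as before, and put
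\begin{equation}\label{eq:affine}
\theta(t)=(1,\,t,\,-1,\,-t).
\end{equation}
A point outside the compact convex set $F$ is strictly separated from it by a rational affine function. So for $t\in[0,1]^m$ we again have $\theta(t)\in S^*$ if and only if $t\in F$. Now use (\ref{eq:cayley}) with $\mu=1$ and without the factor $(1+|t|^2)^2$.
\qed

\noindent\textit{Proof of Corollary \ref{cor}.}
Let $H\subseteq\N$ be r.e.\ but undecidable. We apply Theorem \ref{th:main} three times, and let $D$ be the largest degree that occurs.

(a) Take $F=\R\setminus\bigcup_{n\in H}(n-\frac12,n+\frac12)$. Then $p_n$ is a Kwong polynomial if and only if $n\notin H$. A computable bound on the size of a counterexample, together with Tarski's theorem, would therefore decide $H$.

(b) Take $F=[0,\omega]$ with $\omega=1-\sum_{n\in H}4^{-n-1}$. This set is effectively closed, because $\omega$ is the limit of a computable decreasing sequence of rationals. Computing $\omega$ to arbitrary precision would decide $H$.

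(c) List the bounded open intervals with rational endpoints as $I_0,I_1,\ldots$. Let $O_j$ be the open set of $s\in\R$ for which the fractional part of $4^js$ exceeds $1/3$. Take for $F$ the complement of $\bigcup_jO_j\times I_j$. Given $\Lambda\subseteq\N$, the number $s=\sum_{j\in\Lambda}2\cdot4^{-j-1}$ lies in $O_j$ exactly when $j\in\Lambda$. The section of $F$ at $s$ is thus $\R\setminus\bigcup_{j\in\Lambda}I_j$, and every closed set is of this form. The last assertion follows because a definable subset of $\R$ has only finitely many components.
\qed

\noindent\textit{Proof of Theorem \ref{th:kalman}.}
Use the family (\ref{eq:cayley}) with $M$ odd. A real symmetric polynomial is real at $(\zeta,\bar\zeta)$. Hence $P_\theta(\zeta,\bar\zeta)$ is $(1-|\zeta|^4)^M$ times the square of a real number, and that number is non-zero for $|\zeta|\le1$. Also $p_t(-1,-1)=0$, by the choice of $\ell$. So $\Omega_{p_t}$ is the open right half-plane. Moreover, $p_t(z,\bar z')\ne0$ for all $z,z'$ in this half-plane.

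Suppose that (\ref{eq:lyap}) holds for $p_t$ with $X,B>0$, and that $A^*\xi=\bar z\xi$ with $\xi\neq0$. Then $\xi^*B\xi=p_t(z,\bar z)\,\xi^*X\xi$, so $z\in\Omega_{p_t}$. This half of Lyapunov's theorem holds for every $t$.

Now let $t\in F$, and let $A$ have its eigenvalues $z_i$ in the right half-plane. The map $\cL_{p_t,A}$ has the eigenvalues $p_t(z_i,\bar z_j)$, so it is invertible. If $A=Y\,{\rm diag}(z_i)\,Y^{-1}$, the solution of (\ref{eq:lyap}) is
$$
X=Y\Big[\Big(\frac1{p_t(z_i,\bar z_j)}\Big)_{i,j}\circ\big(Y^{-1}B(Y^*)^{-1}\big)\Big]Y^*,
$$
where $\circ$ is the Schur product. By Proposition \ref{prop:taylor} and (\ref{eq:cayley}), $B\ge0$ implies $X\ge0$. By continuity the same is true when $A$ is not diagonalisable. An invertible linear map on the Hermitian matrices is open, so $B>0$ implies $X>0$.

If $t\notin F$, there are $A>0$ and $B\ge0$ for which the unique solution is not positive semidefinite. This persists when $B$ is perturbed to a positive definite matrix, so Lyapunov's theorem fails.
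\qed

\noindent\textit{Proof of Theorem \ref{th:norm}.}
Use the family (\ref{eq:cayley}) with $M$ even. For a suitable $\kappa$ we then have $p=\tilde p^{\,2}$ with $\tilde p\in\Z[x,y,t]$. Put $h_t(x)=\tilde p_t(x,x)$. We may assume that $A={\rm diag}(x_i)$. Then
$$
h_t(A)Xh_t(A)=\Gamma\circ\cL_{p_t,A}(X),\qquad\Gamma=\left(\frac{h_t(x_i)h_t(x_j)}{p_t(x_i,x_j)}\right)_{i,j},
$$
and $\Gamma$ has unit diagonal. If $t\in F$, then $\Gamma\ge0$. Schur multiplication by $\Gamma$ is then unital, trace preserving and completely positive, so it contracts every unitarily invariant norm.

Conversely, suppose that the inequality always holds in the operator norm. Since $\cL_{p_t,A}$ is onto, Schur multiplication by $\Gamma$ is a unital contraction. Such a map is positive (\cite{Bhatia}, Chapter 2). Applying it to the all-ones matrix gives $\Gamma\ge0$ for all choices of the $x_i$, and so $t\in F$.
\qed

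For the last theorem we replace Taylor series by Laplace transforms. The integers are then singled out inside the half-line by a large oscillating weight.

\medskip
\noindent\textit{Proof of Theorem \ref{th:sylv}.}
Take $S$ and $\theta(t)$ as in (\ref{eq:affine}), and keep the notation of Propositions \ref{prop:machine} and \ref{prop:form}. After diagonalising $A$, it suffices to construct a real symmetric kernel
\begin{equation}\label{eq:cauchy}
R_\theta(x,y)=\sum_\nu\frac{\alpha_\nu(\theta)}{a_\nu x+b_\nu y+c_\nu},
\end{equation}
with coefficients of the stated kind, which for $\theta\in[-1,1]^k$ is positive on $(0,\infty)$ if and only if $\theta\in S^*$. All constants below are independent of $\theta$.

\smallskip
\textit{Step 1: the weights.}
Choose a positive integer $\Pi$ such that every $\Pi/\rho_j$ is an integer. Regard the indicator functions of the $\cD_j$ and the coordinates of $\chi$ as functions on the grid $\Pi^{-1}\Z_{>0}$ that vanish off the integers. Their values at $\ell/\Pi$ depend only on $\gcd(\ell,\Pi L)$. Since Ramanujan sums are integers, their discrete Fourier coefficients modulo $\Pi L$ are rational. They are thus interpolated on the grid by rational linear combinations of the functions $\cos(2\pi\ell\tau/L)$. Let $\varphi_j(\tau)$ be the interpolant for $\cD_j$, and let $V(\tau)$ be the resulting interpolant of $\theta\cdot\chi$, which is linear in $\theta$.

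For $n\ge1$, let $I_n=\{\lambda n:|\lambda-1|\le\eta4^{-n}\}$. This interval has centre $n$ and radius at most $\eta2^{-n}$. The interpolants are Lipschitz, so we can fix $\eta>0$ such that $\eta\rho_j\le1/4$ for all $j$, and
$$
|V(\tau)-V(n)|\le2^{-n}\ \mbox{ on }I_n,\qquad\varphi_j^2\ge\tfrac12\ \mbox{ on }I_n\mbox{ if }n\in\cD_j .
$$
Let $Y=[\frac12,\infty)\setminus\bigcup_nI_n$, and put
$$
U(\tau)=V(\tau)+N_0e^{-\pi\tau/5}+N_1e^{2\pi N_1\tau}\sin^2\pi\tau .
$$
We have $e^{-\pi\tau/5}\ge2^{-\tau}$, and a point $\tau\in Y$ has distance at least $\eta4^{-\tau-1}$ from the integers. Taking first the integer $N_0$ and then the integer $N_1$ large, we obtain
\begin{equation}\label{eq:U}
U\ge0\mbox{ on }(0,\tfrac12],\qquad U\ge V(n)+2^{-n}\mbox{ on }I_n,\qquad U(\tau)\ge4\cdot8^\tau\mbox{ on }Y .
\end{equation}
Define
$$
\mathcal J(f)=\int_0^\infty\Big[4e^{2\pi\tau}\sum_j\varphi_j(\tau)^2\big(f(\tau)-f(\rho_j\tau)\big)^2+U(\tau)f(\tau)^2\Big]\frac{d\tau}\tau .
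$$
As all $\rho_j>1$, this is a bounded quadratic form on the real Hilbert space $\mathcal H=L^2(e^{4\pi N_1\tau}d\tau/\tau)$.

\smallskip
\textit{Step 2: the kernel.}
The functions $f_x(\tau)=\sqrt\tau\,e^{-2\pi(x+N_1)\tau}$, $x>0$, span a dense subspace of $\mathcal H$, by uniqueness of the Laplace transform. Using the symmetric bilinear form of $\mathcal J$, put $R_\theta(x,y)=2\pi\mathcal J(f_x,f_y)$. This kernel is positive if and only if $\mathcal J\ge0$ on $\mathcal H$.

The weights in $\mathcal J$ are finite combinations of functions $e^{2\pi c\tau}$ with $c\in\Q(i)$ and $\mathrm{Re}\,c\le N_1$. The coefficients are rational affine functions of $\theta$. For $a,b\in\{1,\rho_j\}$,
$$
2\pi\int_0^\infty e^{2\pi c\tau}f_x(a\tau)f_y(b\tau)\frac{d\tau}\tau=\frac{\sqrt{ab}}{ax+by+(a+b)N_1-c},
$$
and $\sqrt{ab}$ is rational. Hence $R_\theta$ has the form (\ref{eq:cauchy}).

\smallskip
\textit{Step 3: $\mathcal J\ge0$ if $\theta\in S^*$.}
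Let $f\in\mathcal H$. For $\lambda>0$, $\lambda\ne1$, put $g_\lambda(n)=f(\lambda n)$ if $\lambda n\in I_n$, and $g_\lambda(n)=0$ otherwise. This sequence has finite support, so Proposition \ref{prop:form} gives
\begin{equation}\label{eq:slice}
0\le\sum_{n\in\cD}8^n\big(g_\lambda(n)-g_\lambda(Tn)\big)^2+\sum_{n\ge1}\big(V(n)+2^{-n}\big)g_\lambda(n)^2 .
\end{equation}
Consider the term with $n\in\cD_j$ in the first sum. Since $Tn>n$, it vanishes unless $\lambda n\in I_n$. In that case $\lambda Tn$ is within $1/4$ of $Tn$, so it lies either in $I_{Tn}$ or in $Y_n=Y\cap(n,\infty)$. The term is then at most
$$
2\cdot8^n\big(f(\lambda n)-f(\rho_j\lambda n)\big)^2+2\cdot8^nf(\lambda Tn)^2\,1_{Y_n}(\lambda Tn).
$$
Integrating (\ref{eq:slice}) against $d\lambda/\lambda$, we find
\begin{align*}
0\le{}&\sum_j\sum_{n\in\cD_j}\int_{I_n}2\cdot8^n\big(f(\tau)-f(\rho_j\tau)\big)^2\frac{d\tau}\tau
+\int_Y\Big(\sum_{1\le n<\tau}2\cdot8^n\Big)f(\tau)^2\frac{d\tau}\tau\\
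&+\sum_{n\ge1}\int_{I_n}\big(V(n)+2^{-n}\big)f(\tau)^2\frac{d\tau}\tau .
\end{align*}
The intervals $I_n$ are disjoint, and $4e^{2\pi\tau}\varphi_j^2\ge2\cdot8^n$ on $I_n$ for $n\in\cD_j$. Together with (\ref{eq:U}), this shows that the right side is at most $\mathcal J(f)$.

\smallskip
\textit{Step 4: $\mathcal J$ takes negative values if $\theta\notin S^*$.}
Let $n_*$ be terminal, write $\cA=\cA(n_*)$, and let $f$ be the indicator function of $\bigcup_{n\in\cA}[n,(1+\delta)n]$. As $\delta\to0$, the quotient $\mathcal J(f)/\log(1+\delta)$ tends to
$$
\sum_\tau4e^{2\pi\tau}\sum_j\varphi_j(\tau)^2\big(1_\cA(\tau)-1_\cA(\rho_j\tau)\big)^2+\sum_{n\in\cA}U(n),
$$
where $\tau$ runs over the finite set $\cA\cup\bigcup_j\rho_j^{-1}\cA$. These are grid points, so $\varphi_j(\tau)\ne0$ only if $\tau\in\cD_j$, and then $1_\cA(\tau)=1_\cA(\rho_j\tau)$. The first sum therefore vanishes. The second is at most $\theta\cdot W(n_*)+N_0\sum_{n\ge1}e^{-\pi n/5}$, which by (\ref{eq:gap}) is negative for a suitable $n_*$.
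\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
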